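\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\ARev}{\mathrm{ARev}}
\newcommand{\MenuGap}{\mathrm{MenuGap}}
\newcommand{\AlignGap}{\mathrm{AlignGap}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sgap}{\mathrm{sgap}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Short Proofs for Infinite Separations\\ Between Simple and Optimal Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $k$ items to one additive buyer, whose values follow an arbitrary joint distribution $\D$. The optimal revenue can be infinite even though selling the grand bundle earns a finite amount. Psomas, Schvartzman and Weinberg showed that the framework of Hart and Nisan accounts for all such examples: the support of $\D$ always contains a sequence whose MenuGap is at least one ninth of the ratio between the two revenues.

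We prove this theorem by a short greedy selection of buyer types, followed by a telescoping sum. The mechanism is never modified and its prices are never rounded. The factor $9$ improves to $1$, which is best possible.

We also give a short proof of their second theorem, that allocations parallel to the valuations do not account for all such examples. It uses a new sequence, and repairs an error in the original argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a seller has $k$ items, and faces one additive buyer with values drawn from a known distribution $\D$. With one item, a posted price is optimal (\citet{Myerson81}). With several, the seller can still post a price for the grand bundle. Write $\BRev(\D)$ for the best revenue obtainable this way, and $\Rev(\D)$ for the optimal revenue. For correlated values the ratio $\Rev(\D)/\BRev(\D)$ can be infinite, already when $k=2$ (\citet{BCKW15,HN19}).

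These examples come from geometry. \citet{HN19} turn any sequence of vectors $X$ into a distribution whose revenue ratio is nearly as large as a quantity now called $\MenuGap(X)$. The main theorem of \citet{PSW22} is a converse: the support of every $\D$ contains a sequence $X$ with $\MenuGap(X)\ge \Rev(\D)/(9\,\BRev(\D))$. Its proof deletes the cheap options from a near-optimal menu, sorts the others into dyadic price classes, deletes every second class, and picks a representative buyer from each class that remains.

The purpose of this paper is to show that none of this preparation is needed. It suffices to pick, again and again, a buyer with nearly the least value for the grand bundle among those who pay a little more than the previous pick. The resulting proof takes about half a page and loses no constant factor (Theorem~\ref{thm:main}). We also reprove the other two results of~\cite{PSW22}, on ``aligned'' allocations (Theorem~\ref{thm:main2} and Corollary~\ref{cor:main}).

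Section~\ref{sec:prelims} has the definitions, and Section~\ref{sec:results} states the results and compares them with earlier work. The two theorems are proved in Sections~\ref{sec:converse} and~\ref{sec:sep}, which can be read independently and use no outside results.

\section{Preliminaries}\label{sec:prelims}

The buyer's type $\vec v$ is drawn from a distribution $\D$ on $\mathbb{R}^k_{\ge0}$. A \emph{mechanism} $M$ is a menu of options $(\vec q,p)\in[0,1]^k\times\mathbb{R}$ that includes $(\vec 0,0)$. Type $\vec v$ buys an option $(\vec q(\vec v),p(\vec v))$ that maximizes $\vec v\cdot\vec q-p$. We assume that such an option exists, and allow any measurable tie-breaking rule. Set
\[
\Rev(\D,M):=\mathbb{E}[p(\vec v)],\qquad \Rev(\D):=\sup_M\Rev(\D,M),
\]
\[
\BRev(\D):=\sup_{r\ge0}\ r\cdot\Pr[\norm{\vec v}_1\ge r].
\]
Throughout, $0<\BRev(\D)<\infty$, since otherwise the revenue ratio is $0/0$ or $\infty/\infty$. We allow $\Rev(\D)=\infty$.

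\subsection*{The Framework of \citet{HN19}}

The following quantities are due to Hart and Nisan. The notation is that of~\cite{PSW22}.

\begin{definition}\label{def:menugap}
Let $X=(\vec x_i)_{i=1}^N$ be a finite or infinite sequence of nonzero points of $\mathbb{R}^k_{\ge0}$, and let $Q=(\vec q_i)_{i=0}^N$ be a sequence in $[0,1]^k$ with $\vec q_0=\vec 0$. Set
\[
\gap_i^{X,Q}:=\min_{0\le j<i}\vec x_i\cdot(\vec q_i-\vec q_j),\qquad
\MenuGap(X,Q):=\sum_{i=1}^N\frac{\gap_i^{X,Q}}{\norm{\vec x_i}_1},
\]
and $\MenuGap(X):=\sup_Q\MenuGap(X,Q)$.\footnote{The supremum is over those $Q$ for which the partial sums have a limit, possibly infinite. Every $Q$ that we construct has at most finitely many negative gaps.}
\end{definition}

Thus $\gap_i^{X,Q}$ is what type $\vec x_i$ would pay for $\vec q_i$ if all earlier allocations were free. Hart and Nisan show that when the gaps are positive, for each $\varepsilon>0$ there is a distribution on multiples of the $\vec x_i$ whose revenue ratio is at least $(1-\varepsilon)\MenuGap(X,Q)$~\cite[Proposition~7.1]{HN19}. The examples in~\cite{BCKW15,HN13} take each $\vec q_i$ parallel to $\vec x_i$. The next definition measures how much can be achieved under that restriction.

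\begin{definition}[\cite{PSW22}]\label{def:align}
Let $X=(\vec x_i)_{i=1}^N$ be a sequence of nonzero points of $[0,1]^k$. Let $C=(c_i)_{i=0}^N$ have $c_0=0$ and $0\le c_i\le1/\norm{\vec x_i}_\infty$ for $i\ge1$. With $\vec x_0:=\vec 0$, set
\[
\sgap_i^{X,C}:=\min_{0\le j<i}\vec x_i\cdot(c_i\vec x_i-c_j\vec x_j),\qquad
\AlignGap(X):=\sup_C\sum_{i=1}^N\frac{\max\{0,\sgap_i^{X,C}\}}{\norm{\vec x_i}_1}.
\]
\end{definition}

\section{Our Results}\label{sec:results}

Our main result is Theorem~6 of~\cite{PSW22} with the factor $9$ removed.\footnote{Numbered references to~\cite{PSW22}, and our comments on its proofs, concern the arXiv version of May 2022.}

\begin{theorem}\label{thm:main}
For every $k$ and every distribution $\D$ over $k$ items, there is a sequence $X$ of points of $\supp(\D)$ such that
\[
\MenuGap(X)\ \ge\ \frac{\Rev(\D)}{\BRev(\D)}.
\]
In particular, $\MenuGap(X)=\infty$ when the ratio is infinite.
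\end{theorem}

The proof is in Section~\ref{sec:converse}. It treats finite and infinite $\Rev(\D)$ together, whereas the price cutoff $\Rev(\D)/100$ used in~\cite{PSW22} is meaningful only in the finite case. The constant cannot be improved for any $k$. Indeed, if $\D$ is a point mass at $\vec x$ then the ratio is $1$, and $\MenuGap(X)\le1$ because the bounds $\gap_i^{X,Q}\le\vec x\cdot(\vec q_i-\vec q_{i-1})$ telescope.

Our second result is Theorem~9 of~\cite{PSW22}, with $2$ in place of $6$.

\begin{theorem}\label{thm:main2}
There is a sequence $X$ in $[0,1]^2$ with
\[
\AlignGap(X)\le2\qquad\text{and}\qquad\MenuGap(X)=\infty.
\]
\end{theorem}

The proof is in Section~\ref{sec:sep}. A new sequence is needed here, because the one in~\cite{PSW22} has infinite AlignGap (see Appendix~\ref{app:error}). Their consequence for revenue, Corollary~11 of~\cite{PSW22}, remains true. To state it, let $\ARev(\D)$ be the supremum over mechanisms of
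\[
\mathbb{E}\big[p(\vec v)\cdot\mathbf{1}[\vec q(\vec v)\text{ is parallel to }\vec v]\big].
\]

\begin{corollary}\label{cor:main}
Some distribution $\D$ over two items has $\Rev(\D)=\infty$ and $\ARev(\D)\le2\,\BRev(\D)<\infty$.
\end{corollary}

Appendix~\ref{app:cor} derives this by applying the greedy selection to our new sequence.

\subsection*{Additional Related Work}

Two ingredients of our proof of Theorem~\ref{thm:main} are taken from~\cite{PSW22}: a set of types is represented by a member of nearly least norm, and gaps are bounded by incentive constraints. The monotonicity in Lemma~\ref{lem:mono} is also remarked on there. The sets that we represent consist of \emph{all} types paying more than a threshold, and this idea comes from~\citet[Section~5]{HN19}. They show that the largest multiple of the bundling revenue that a fixed mechanism can earn is $\int_0^\infty dt/r(t)$, where $r(t)$ is the infimum of $\norm{\vec v}_1$ over types paying at least $t$. What we add is to let each selected type determine the next threshold. This discretizes their integral so that every step is paid for by one gap.

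\citet{AKLS23} extend the theorem of~\cite{PSW22} to a buyer who may purchase up to $b$ options, with a factor $9b$. We know of no earlier proof with a factor below $9$. Other work rules out infinite separations by assuming independent values (\citet{BILW20}), buy-many mechanisms (\citet{CTT19}), or monotonic mechanisms (\citet{BHN22}).

\section{A Lossless Converse: The Greedy Sequence}\label{sec:converse}

This section proves Theorem~\ref{thm:main}. Write $B:=\BRev(\D)$, and let $G\in[0,\infty]$ be the supremum of $\MenuGap(Y)$ over \emph{finite} sequences $Y$ of nonzero points of $\supp(\D)$. We first bound the revenue in terms of $G$, and then find one sequence that attains $G$.

\subsection{Bounding the Revenue}

\begin{proposition}\label{prop:main}
$\Rev(\D)\le B\cdot G$.
\end{proposition}

\begin{proof}
Fix a mechanism $M$ and $\varepsilon>0$, and let $(\vec q_0,p_0):=(\vec 0,0)$. For $i=1,2,\ldots$, let
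\[
S_i:=\{\vec v\in\supp(\D):p(\vec v)>p_{i-1}+\varepsilon\},
\]
and stop if $S_i$ is empty. Otherwise, every type in $S_i$ accepts the grand bundle at price $r:=\inf_{\vec v\in S_i}\norm{\vec v}_1$, so $r\cdot\Pr[S_i]\le B$. We can therefore pick $\vec x_i\in S_i$ with
\begin{equation}\label{eq:pick}
\norm{\vec x_i}_1\cdot\Pr[S_i]\le B+\varepsilon .
\end{equation}
Let $(\vec q_i,p_i)$ be the option that $\vec x_i$ buys. Since $p_i>p_{i-1}+\varepsilon$, the sets $S_i$ are decreasing and no type lies in infinitely many of them. Also $\vec x_i\neq\vec 0$, as it pays a positive price.

Write $\gap_i$ for the gaps of the sequences $(\vec x_i)$ and $(\vec q_i)$. Type $\vec x_i$ weakly prefers its own option to each earlier one, so
\begin{equation}\label{eq:ic}
\gap_i\ \ge\ \min_{0\le j<i}(p_i-p_j)\ =\ p_i-p_{i-1}\ >\ 0 .
\end{equation}
Any $\vec v\in\supp(\D)$ lies in $S_1,\ldots,S_m$ but not in $S_{m+1}$, for some $m\ge0$. Summing~\eqref{eq:ic} over $i\le m$ gives
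\begin{equation}\label{eq:pay}
p(\vec v)\ \le\ \varepsilon+p_m\ \le\ \varepsilon+\sum_i\gap_i\cdot\mathbf{1}[\vec v\in S_i].
\end{equation}
Now take expectations:
\[
\Rev(\D,M)\ \le\ \varepsilon+\sum_i\gap_i\cdot\Pr[S_i]
\ \le\ \varepsilon+(B+\varepsilon)\sum_i\frac{\gap_i}{\norm{\vec x_i}_1}
\ \le\ \varepsilon+(B+\varepsilon)\,G .
\]
The second inequality is~\eqref{eq:pick}, and the third holds because every partial sum is at most $G$. Let $\varepsilon\to0$ and take the supremum over $M$.
\end{proof}

\subsection{Passing to One Sequence}

\begin{lemma}\label{lem:mono}
If $Y$ is a finite subsequence of $X$, then $\MenuGap(X)\ge\MenuGap(Y)$.
\end{lemma}

\begin{proof}
Start from any allocations for $Y$. Go through the other points of $X$ in order, and give each its favorite among the earlier allocations, $\vec q_0$ included. These points have gap $0$. They introduce no new allocation, so the gaps of the points of $Y$ do not change.
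\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose finite sequences $Y_1,Y_2,\ldots$ of nonzero points of $\supp(\D)$ with $\MenuGap(Y_n)\to G$, and let $X$ be their concatenation. By Lemma~\ref{lem:mono} and Proposition~\ref{prop:main}, $\MenuGap(X)\ge G\ge\Rev(\D)/B$.
\end{proof}

\section{No Aligned Converse: Points Approaching an Axis}\label{sec:sep}

This section proves Theorem~\ref{thm:main2}. We use points $(1,t)$ with $t$ small. An aligned allocation draws value at most $t^2$ from the second item, while a general allocation can draw as much as $t$. We therefore make the second coordinates square-summable. The arrangement in layers goes back to~\cite{HN13}. The weights $1/(\ell\ln^2\ell)$ and the shape of the allocations in Section~\ref{sec:lower} are adapted from~\cite{PSW22}.

\subsection{The Sequence}

For $\ell\ge4$ let $h_\ell:=1/(\ell\ln^2\ell)$. Comparison with an integral gives $\sum_{\ell\ge4}h_\ell\le1/\ln3<1$. \emph{Layer} $\ell$ consists of the points
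\[
\vec x_{\ell,j}:=(1,\ 2^jh_\ell),\qquad j=0,1,\ldots,\lfloor\log_4\ell\rfloor .
\]
The sequence $X$ lists them in lexicographic order of $(\ell,j)$, and we write its $i$-th term as $\vec x_i=(1,t_i)$. The squared second coordinates in layer $\ell$ add up to at most $\frac43\ell h_\ell^2\le h_\ell$. Hence $\sum_it_i^2\le1$, and in particular $X$ lies in $[0,1]^2$.

\subsection{Upper Bounding $\AlignGap(X)$}

\begin{lemma}\label{lem:upper}
Every sequence $X$ of points $\vec x_i=(1,t_i)\in[0,1]^2$ satisfies $\AlignGap(X)\le1+\sum_it_i^2$.
\end{lemma}

\begin{proof}
Fix $C$. Each $c_i$ lies in $[0,1]$, and so does $m_i:=\max_{0\le j\le i}c_j$. Comparing with an index $j<i$ for which $c_j=m_{i-1}$, we get
\[
\sgap_i^{X,C}\ \le\ c_i(1+t_i^2)-m_{i-1}\ \le\ (m_i-m_{i-1})+t_i^2 .
\]
The right side is nonnegative, so it also bounds $\max\{0,\sgap_i^{X,C}\}$. Sum over $i$, and use $\norm{\vec x_i}_1\ge1$.
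\end{proof}

\subsection{Lower Bounding $\MenuGap(X)$}\label{sec:lower}

Let $Q$ assign to $\vec x_{\ell,j}$ the allocation
\[
\vec q_{\ell,j}:=\big(h_4+\cdots+h_\ell,\ \ 1-2^{-j-1}\big)\in[0,1]^2 .
\]

\begin{lemma}\label{lem:lower}
Every point of layer $\ell$ has gap at least $h_\ell/2$.
\end{lemma}

\begin{proof}
Let $\vec q$ precede $\vec q_{\ell,j}$ in $Q$. If $\vec q$ is $\vec q_0$ or belongs to an earlier layer, then $\vec q_{\ell,j}-\vec q\ge(h_\ell,-2^{-j-1})$ coordinatewise. If it belongs to layer $\ell$, then $\vec q_{\ell,j}-\vec q\ge(0,2^{-j-1})$. Both of these lower bounds have inner product $h_\ell/2$ with $\vec x_{\ell,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Lemma~\ref{lem:upper} gives $\AlignGap(X)\le2$. Layer $\ell$ has at least $\log_4\ell$ points, each of $\ell_1$ norm at most $2$. So Lemma~\ref{lem:lower} gives
\[
\MenuGap(X,Q)\ \ge\ \sum_{\ell\ge4}\frac{h_\ell\log_4\ell}{4}\ =\ \frac1{4\ln4}\sum_{\ell\ge4}\frac1{\ell\ln\ell}\ =\ \infty.\qedhere
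\]
\end{proof}

\section{Conclusion}

One greedy pass over the buyers of a mechanism shows that MenuGap bounds the ratio of optimal to bundling revenue, with no loss (Theorem~\ref{thm:main}). Aligned allocations do not suffice for this (Theorem~\ref{thm:main2} and Corollary~\ref{cor:main}). \citet{PSW22} ask for a more transparent description of the sequences with infinite MenuGap, and we leave that question open. Our example shows that any such description must include sequences that converge to a single direction.

\appendix

\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

We apply the construction of~\cite[Proposition~7.1]{HN19}, with explicit constants, to the sequences $X,Q$ of Section~\ref{sec:sep}. Their gaps $g_i:=\gap_i^{X,Q}$ lie in $(0,2]$ and have infinite sum. Set $w_0:=1$ and $w_i:=5w_{i-1}/g_i\ge2w_{i-1}$. Let $\D$ put mass $1/w_i$ on $\vec v_i:=w_i\vec x_i$ for each $i\ge1$, and the remaining mass on $\vec 0$.

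\paragraph{Bundling.} Given a price $r>0$, let $i\ge1$ be least with $2w_i\ge r$. Only the types $\vec v_i,\vec v_{i+1},\ldots$ can afford the bundle, and they have total mass at most $2/w_i$. So $B:=\BRev(\D)\le4$.

\paragraph{Optimal revenue.} Offer each $\vec q_i$ at price $w_ig_i/2=5w_{i-1}/2$. Type $\vec v_i$ values $\vec q_i$ at least $w_ig_i$ above every earlier allocation, so it strictly prefers option $i$ to the earlier options. Later options cost at least $5w_i/2>\norm{\vec v_i}_1$. Thus $\vec v_i$ buys option $i$, and $\Rev(\D)\ge\sum_ig_i/2=\infty$.

\paragraph{Aligned revenue.} Fix any mechanism, and let $A$ be the set of types $\vec v_i$ that buy a multiple of $\vec x_i$. Type $\vec 0$ never pays a positive price, so it suffices to bound $\mathbb{E}[p(\vec v)\mathbf{1}[\vec v\in A]]$. Run the selection in Proposition~\ref{prop:main} with $A$ in place of $\supp(\D)$. It yields a sequence $Y$ of distinct points of $A$, with their allocations $Q'$. Inequalities~\eqref{eq:pick} and~\eqref{eq:ic} hold as before, and~\eqref{eq:pay} holds for $\vec v\in A$. Hence
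\[
\mathbb{E}\big[p(\vec v)\mathbf{1}[\vec v\in A]\big]\ \le\ \varepsilon+(B+\varepsilon)\,\MenuGap(Y,Q').
\]
Replace each $\vec v_i$ in $Y$ by $\vec x_i$. This preserves $\MenuGap(Y,Q')$, and gives a reordering $X'$ of a subsequence of $X$ with which $Q'$ is aligned. The bound in Lemma~\ref{lem:upper} does not depend on the order, so $\MenuGap(Y,Q')\le\AlignGap(X')\le2$. Letting $\varepsilon\to0$ gives $\ARev(\D)\le2B$. \qed

\section{Why Theorem~\ref{thm:main2} Needs a New Sequence}\label{app:error}

The upper bound on AlignGap in~\cite{PSW22} uses, in Observation~22, the inequality $\max\{0,s\}-s\le0$, which fails for $s<0$. The sequence $X$ used there consists of unit vectors that sweep the quarter circle again and again, in ever finer steps. Every tail of it is therefore dense in the quarter circle. We check that any such $X$ has $\AlignGap(X)=\infty$ under Definition~\ref{def:align}.

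By~\cite{HN13} (restated as Theorem~5 of~\cite{PSW22}), there are nonzero points $\vec y_1,\vec y_2,\ldots\in[0,1]^2$ such that, with $\vec y_0:=\vec 0$,
\[
\sum_{i\ge1}\gamma_i=\infty,\qquad\text{where}\quad
\gamma_i:=\min_{0\le j<i}\frac{\vec y_i\cdot(\vec y_i-\vec y_j)}{\norm{\vec y_i}_1}.
\]
Fix $n$. By density, there are indices $a_1<\cdots<a_n$ with each $\vec x_{a_i}$ as close as we like to $\vec y_i/\norm{\vec y_i}_2$. Set $c_{a_i}:=\norm{\vec y_i}_2/2\le1$, and set all other coefficients to $0$. The zero coefficients contribute nothing to the sum in Definition~\ref{def:align}, and in each minimum they only repeat the term $j=0$. By continuity, $\sgap_{a_i}^{X,C}/\norm{\vec x_{a_i}}_1$ can be made arbitrarily close to $\gamma_i/2$ for all $i\le n$. So $\AlignGap(X)\ge\frac12\sum_{i\le n}\gamma_i$ for every $n$, and $\AlignGap(X)=\infty$.

\end{document}
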